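# Optimal inference for multistage Michaelis–Menten kinetics from sampled product formation times

Claude

*Autonomous unpublished manuscript*

**Abstract.** An enzyme network converts $n$ substrate molecules, and a random sample of $k$ product formation times is observed. Ganguly and KhudaBukhsh proved consistency of an estimator of the two effective Michaelis–Menten parameters, for data from a surrogate particle system. We treat data from the network itself. We prove Gaussian deviation bounds and a central limit theorem for their estimator at every sampling fraction, and efficiency when $k=o(n)$. We then show that all the elementary rate constants can be estimated consistently if and only if $k/\sqrt n\to\infty$, even when the numbers of stages and enzymes are unknown. The optimal rate is $\sqrt n/k$, and we attain the optimal constant when $\sqrt n\ll k\ll n$. The sample is asymptotically i.i.d. in total variation if and only if $k=o(\sqrt n)$.

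## 1. Introduction

### 1.1 Model and data

Consider the network
$$S+E\rightleftharpoons C_1\rightleftharpoons\cdots\rightleftharpoons C_r\to P+E$$
with $J$ enzymes. Enzyme $j$ has state $X_j(t)\in\{0,\dots,r\}$, where $0$ means free. Initially there are $n$ substrate molecules and all enzymes are free.

There are $2r+1$ channels. Channel $e$ moves an enzyme from a state $e^-$ to a state $e^+$. For $1\le i\le r$, channel $i$ is $i-1\to i$ and channel $-i$ is $i\to i-1$. Channel $P$ is $r\to0$ and releases a product. Put $q_1(y)=\kappa_1y$, and $q_e(y)=\kappa_e$ for $e\ne1$. Let $N_e(t)$ count the firings of $e$, and put
$$N=N_P,\qquad Z(t)=1-\big(N(t)+\#\{j:X_j(t)\neq0\}\big)/n .$$
Each enzyme in state $e^-$ fires $e$ at rate $nq_e(Z(t))$. This is the mass-action chain in the scaling of [1]. We call it *the network* and denote its law by $\mathbb P$.

Let $Q_y$ be the one-enzyme generator with rates $q_e(y)$, and $\pi_y$ its stationary law. As shown in [1],
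$$h(y):=J\kappa_P\pi_y(r)=\frac{\theta_1y}{\theta_2+y}$$
for an effective parameter $\theta\in(0,\infty)^2$. Put $\xi=(\kappa_e/\kappa_P)_{e\neq1,P}$. Scaling all the rates, and then $\kappa_1$ alone, shows that $\theta_1/\kappa_P$ and $\theta_2\kappa_1/\kappa_P$ are smooth positive functions of $\xi$. So, for fixed $(r,J)$, the map $\kappa\mapsto(\theta,\xi)$ is a diffeomorphism of $(0,\infty)^{2r+1}$.

The unknown parameter is $\beta=(r,J,\theta,\xi)$. Fix $B>1$ and a compact set $\Theta\subset(0,\infty)^2$. The parameter set $\mathcal B$ is given by $r,J\le B$, $\theta\in\Theta$ and $\xi\in[1/B,B]^{2r-1}$.

Fix $T>0$ and let $1\le k\le n$. The data $\tau_1,\dots,\tau_K$ are $K=\min(k,N(T))$ release times, drawn uniformly without replacement from those in $[0,T]$. Their law is denoted $\mathsf D_\beta$. The numbers $n$ and $T$ are known.

Let $\dot z=-h(z)$ with $z(0)=1$. Put $\Phi=1-z(T)$ and $\phi(t)=\phi_\theta(t)=h(z(t))/\Phi$, a probability density on $[0,T]$. The estimator of [1] is
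$$\hat\theta\in\arg\max_{\vartheta\in\Theta}\sum_{a\le K}\log\phi_\vartheta(\tau_a).$$

### 1.2 Previous results

Ganguly and KhudaBukhsh [1] replace the network by a particle system in which $N$ has intensity $nh(1-N/n)$. We call this *the surrogate*. Their main theorem states that, for surrogate data, $\hat\theta\to\theta$ in probability if $k\to\infty$ and $k\le\alpha\Phi n$ for some $\alpha<1$. They also prove propagation of chaos for $o(\sqrt n)$ surrogate particles, in Kolmogorov distance.

Ganguly and Kang [2] prove consistency for the effective parameters of a glycolytic network, using trajectories of the slow species of the full chain. Functional central limit theorems for multiscale networks are given in [3, 4]. Efficient likelihood theory is available for interacting particle systems with observed trajectories [5]. In chemical physics it is well known that consecutive turnover times carry more information than the mean rate [6, 7].

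For randomly sampled times, I know of no earlier rate, limit law or lower bound, and no estimator of anything beyond $\theta$.

### 1.3 New results

**Conventions.** Constants $c,C>0$ do not depend on $n$, $k$ or $\beta\in\mathcal B$. Limit statements hold along any sequence $n\to\infty$, with $k=k_n$ and with true parameters $\beta_n$ converging in $\mathcal B$. Hence all $o(1)$ and $O_P$ statements are uniform over $\mathcal B$. In central limit theorems for estimators, the limit of $(\theta,\xi)$ is assumed interior. We write
$$\delta=\sqrt n/k,$$
and note that $k^{-1/2}\le\delta$.

Let $v_y$ solve $Q_yv_y=h(y)/J-\kappa_P1_{\{r\}}$ with $v_y(0)=0$. Define
$$d_e(y)=1_{\{e=P\}}+v_y(e^+)-v_y(e^-),\qquad \alpha_e(t)=J\pi_{z(t)}(e^-)q_e(z(t)),\qquad \sigma^2=\sum_e\alpha_e\,d_e(z)^2 .$$
With $\ell=\nabla_\theta\log\phi$, put
$$I=\int_0^T\ell\ell^\top\phi\,dt,\qquad \tilde\ell(s)=\ell(s)+\frac1{\phi(s)}\int_s^T\ell\dot\phi\,dt,\qquad V=\frac1\Phi\int_0^T\tilde\ell\tilde\ell^\top\sigma^2dt .$$

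**Theorem 1 (effective parameters).** For data from the network:

(a) For all $1\le k\le n$ and $x>0$, $\ \mathbb P(|\hat\theta-\theta|>x)\le Ce^{-ckx^2}$.

(b) If $k\to\infty$ and $\min(1,k/(n\Phi))\to\rho$, then
$$\sqrt K(\hat\theta-\theta)\Rightarrow\mathcal N\big(0,\ (1-\rho)I^{-1}+\rho I^{-1}VI^{-1}\big).$$

Both parts also hold for the surrogate, with $\sigma^2=h(z)$.

Part (a) for the surrogate contains the main theorem of [1].

The next result has no analogue for the surrogate, whose law depends on $\theta$ alone. The sample contains of order $k^2/n$ pairs at distance of order $1/n$, and these pairs reveal the fast dynamics. Define
$$m_y(u)=\kappa_P(e^{uQ_y})_{0r},\qquad g(t,u)=1-\frac1J+\frac{m_{z(t)}(u)}{h(z(t))},$$
$$\Gamma_\beta(f)=\int_0^T\!\!\int_0^\infty f(t,u)\,\phi(t)^2g(t,u)\,du\,dt,\qquad \hat\Gamma(f)=\frac n{K^2}\sum_{\tau_a<\tau_b}f\big(\tau_a,n(\tau_b-\tau_a)\big).$$
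Put $\psi_\beta=\nabla_\xi\log g$ and $H_\beta=\Gamma_\beta(\psi_\beta\psi_\beta^\top)$.

Let $f_0(t,u)\in L^2([0,T]\times[0,1])$ be the indicator of $[t,T]\times[u,1]$, taken to be zero if $u>1$. Let $\tilde\beta=(\tilde r,\tilde J,\hat\theta,\tilde\xi)$ minimise $\|\hat\Gamma(f_0)-\Gamma_{\beta'}(f_0)\|$ over $\beta'\in\mathcal B$ with $\theta'=\hat\theta$, and let $\tilde\kappa$ be the corresponding rate vector. Finally define
$$\hat\xi=\tilde\xi+H_{\tilde\beta}^{-1}(\hat\Gamma-\Gamma_{\tilde\beta})(\psi_{\tilde\beta}).$$

**Theorem 2 (the whole mechanism).** Suppose $k/\sqrt n\to\infty$.

(a) $\mathbb P\big((\tilde r,\tilde J)=(r,J)\big)\to1$ and $\tilde\kappa-\kappa=O_P(\sqrt n/k)$.

(b) If also $k=o(n)$, then $(k/\sqrt n)(\hat\xi-\xi)\Rightarrow\mathcal N(0,H^{-1})$.

**Theorem 3 (optimality).**

(a) There are $c>0$ and $n_0$ such that, for all $n\ge n_0$ and $1\le k\le n$, we have $d_{TV}(\mathsf D_\beta,\mathsf D_{\beta'})\le\frac12$ whenever
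$$(r,J)=(r',J'),\qquad|\theta-\theta'|\le c/\sqrt k,\qquad|\xi-\xi'|\le c\min(1,\sqrt n/k).$$

(b) Let $k=o(n)$. Take either $(\chi,\epsilon_n,\Lambda)=(\theta,k^{-1/2},I^{-1})$ or $(\chi,\epsilon_n,\Lambda)=(\xi,\delta,H^{-1})$, and assume $\epsilon_n\to0$. For every fixed interior parameter, unit vector $b$ and sequence of estimators $T_n$,
$$\liminf_{A\to\infty}\ \liminf_{n\to\infty}\ \sup_{|\chi'-\chi|\le A\epsilon_n}\mathbb E_{\chi'}\Big[\epsilon_n^{-2}\big(b^\top(T_n-\chi')\big)^2\wedge4A^2\Big]\ge b^\top\Lambda b .$$
The other components of $\beta$ are held fixed here, and may be known.

By (a), any estimator errs by at least half the separation, with probability at least $1/4$, at one of the two parameters. So both rates are minimax, and **the rate constants can be estimated consistently if and only if $k/\sqrt n\to\infty$**. By (b), $\hat\theta$ and $\hat\xi$ are asymptotically efficient when $k=o(n)$. For $k$ of order $n$ we claim optimal rates but not optimal constants.

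**Theorem 4 (exact range of chaos).** For the network, $d_{TV}(\mathsf D_\beta,\phi_\theta^{\otimes k})\to0$ if and only if $k=o(\sqrt n)$.

Thus the product likelihood of [1] remains efficient for $\theta$ far beyond the range in which it approximates the law of the data.

**Example.** For $r=1$, put $b=\kappa_1z+\kappa_{-1}+\kappa_P$. Then $g=1-J^{-1}e^{-bu}$ and $\sigma^2=h(z)(1-2\kappa_1\kappa_Pz/b^2)$. Theorem 2 recovers all of $J,\kappa_1,\kappa_{-1},\kappa_P$, whereas $\theta$ gives only $J\kappa_P$ and $(\kappa_{-1}+\kappa_P)/\kappa_1$.

**Sources of ideas.** Lemma 1 uses the Poisson-equation method of [3]. The identity $g(t,0)=1-1/J$ is the antibunching formula used to count photon emitters. Lemma 3 uses Stieltjes' continued-fraction inversion of a tridiagonal matrix. The estimator $\hat\xi$ is a Le Cam one-step estimator for a pair likelihood in the spirit of [8].

## 2. Fluctuations and the frozen model

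The *frozen model* $\bar{\mathbb P}$ is obtained by replacing $Z(t)$ with $z(t)$ in the rates. Its enzymes are independent. Note that $z\ge e^{-\theta_1T/\theta_2}\ge c$ on $[0,T]$.

Let $M_e$ be $N_e$ minus its compensator under the law in force, and put $U_n=\sqrt n\,(N/n-1+z)$. Let $W=(W_e)$ be independent centred continuous Gaussian martingales with $d\langle W_e\rangle=\alpha_e\,dt$. Put
$$\bar U(t)=\sum_e\int_0^td_e(z)\,dW_e,\qquad U(t)=\phi(t)\int_0^t\phi^{-1}\,d\bar U .$$

**Lemma 1.** We have $\mathbb P(\|U_n\|_\infty>x)\le Ce^{-cx^2}$. Under both laws, $N_e/n\to\int_0^\cdot\alpha_e$ and $(n^{-1/2}M_e)\Rightarrow W$. Jointly with this, $U_n\Rightarrow U$ under $\mathbb P$ and $U_n\Rightarrow\bar U$ under $\bar{\mathbb P}$. For the surrogate, the tail bound and $U_n\Rightarrow U$ hold with $d\langle\bar U\rangle=h(z)\,dt$.

*Proof.* Put $y_t=1-N(t)/n$ under $\mathbb P$, and $y_t=z(t)$ under $\bar{\mathbb P}$. In both cases $y$ is monotone with values in $[0,1]$, and the rate of channel $e$ is $nq_e(y_t)+O(1)$.

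State $0$ is accessible from every state, so $0$ is a simple eigenvalue of $Q_y$ for every $y\in[0,1]$. Hence, if $w_y(i)$ is smooth in $y$, so is the solution $v^w_y$ of $Q_yv^w_y=\pi_yw_y-w_y$, $v^w_y(0)=0$.

The process $\sum_jv^w_{y_t}(X_j(t))$ is bounded, and the changes of $y$ contribute $O(1)$ to it in total. Compensating the changes due to the $X_j$ gives
$$n\sum_j\int_0^t\big(w_{y_s}(X_j(s))-\pi_{y_s}w_{y_s}\big)ds=\sum_e\int_0^t\big(v^w_{y_{s-}}(e^+)-v^w_{y_{s-}}(e^-)\big)dM_e+O(1).\tag{1}$$
Taking $w=\kappa_P1_{\{r\}}$ yields
$$N(t)=n\int_0^th(y_s)\,ds+M(t)+O(1),\qquad M(t)=\sum_e\int_0^t d_e(y_{s-})\,dM_e .\tag{2}$$
By Grönwall's inequality, $\|U_n\|_\infty\le C(1+\|M\|_\infty)/\sqrt n$. The martingale $M$ has bounded jumps and $\langle M\rangle_T\le Cn$. Bernstein's martingale inequality therefore bounds the probability of $\|M\|_\infty>x$ by $2\exp(-cx^2/(n+x))$. Since $|U_n|\le\sqrt n$ under $\mathbb P$, the tail bound follows.

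Now $y\to z$, so (1) with $w_y=q_e(y)1_{\{e^-\}}$ gives $\langle M_e\rangle/n\to\int_0^\cdot\alpha_e$. The $M_e$ are orthogonal and have unit jumps. The martingale central limit theorem gives $n^{-1/2}((M_e),M)\Rightarrow(W,\bar U)$. With (2), this settles the frozen case.

Under $\mathbb P$, Taylor expansion in (2) gives
$$U_n(t)=-\int_0^th'(z)U_n\,ds+n^{-1/2}M(t)+o_P(1).$$
Since $-h'(z)=\dot\phi/\phi$, the limit is $U$. For the surrogate, (2) holds exactly with $M$ the compensated count, and the same argument applies. ∎

Let $L_n=d\mathbb P/d\bar{\mathbb P}$ on $[0,T]$. For a family $f=(f_e)$ of $C^1$ functions, let $\mathcal E_n(f)$ be the density with respect to $\bar{\mathbb P}$ of the model with rates $nq_e(z(t))(1+n^{-1/2}f_e(t))$. Put
$$\mathcal E(f)=\exp\sum_e\Big(\int_0^T f_e\,dW_e-\tfrac12\int_0^T f_e^2\alpha_e\,dt\Big).$$

**Lemma 2.** Under $\bar{\mathbb P}$, the sequences $L_n$ and $\mathcal E_n(f)$ are uniformly integrable. Jointly for finitely many $f$, they converge in law to $L$ and $\mathcal E(f)$, where $L$ is a function of $W$ with mean one. In particular, $O_P$ bounds pass from $\bar{\mathbb P}$ to $\mathbb P$.

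*Proof.* Put $x=Z/z-1$, so that $\sqrt n\,x=-U_n/z+O(n^{-1/2})$. The two models differ only in the rate of channel $1$, by the factor $1+x$. Since $(1+x)\log(1+x)-x\le x^2$, Lemma 1 gives
$$\bar{\mathbb E}[L_n\log L_n]\le Cn\,\mathbb E\int_0^Tx_t^2\,dt\le C .$$
Hence $L_n$ is uniformly integrable. On $\{\inf Z>0\}$, whose $\bar{\mathbb P}$-probability tends to one,
$$\log L_n=\int x_{t-}\,dM_1+\int\big(\log(1+x_{t-})-x_{t-}\big)\,dN_1 .$$

We use the following case of [9, Theorem 2.2]. If adapted integrands converge jointly in law with integrators that are $L^2$-bounded martingales or $L^1$-bounded increasing processes, then the integrals converge jointly with them. Lemma 1 thus gives
$$\log L_n\Rightarrow-\int(\bar U/z)\,dW_1-\tfrac12\int(\bar U/z)^2\alpha_1\,dt=:\log L .$$
The same computation gives $\mathcal E_n(f)\Rightarrow\mathcal E(f)$. These variables are nonnegative, and they and their limit have mean one, so they too are uniformly integrable. ∎

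## 3. Proof of Theorem 1

We use the following fact twice.

**(F)** *An injective $C^1$ map $G$ from an open subset of $\mathbb R^d$ to a Hilbert space, with everywhere injective derivative, satisfies $\|G(x)-G(x')\|\ge c|x-x'|$ on each compact set.*

Indeed, take pairs along which the ratio tends to zero. By injectivity, a subsequence has a common limit point. The normalised differences then accumulate at a unit vector in the kernel of the derivative there.

Since $\partial_t\log\phi=-h'(z)$,
$$\gamma_1:=-\partial_t\log\phi(0)=\frac{\theta_1\theta_2}{(1+\theta_2)^2},\qquad\gamma_2:=-\tfrac12\partial_t^2\log\phi(0)=\frac{\theta_1^2\theta_2}{(1+\theta_2)^4}.$$
These quantities are used for identifiability in [1]. They determine $\theta$ smoothly, through $\theta_2=\gamma_1^2/\gamma_2$ and $\theta_1=\gamma_1(1+\theta_2)^2/\theta_2$. So $\theta\mapsto\sqrt{\phi_\theta}\in L^2[0,T]$ is injective with injective derivative. Hence $I$ is positive definite, and (F) gives
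$$\mathrm{KL}(\phi_\theta\|\phi_\vartheta)\ge\|\sqrt{\phi_\theta}-\sqrt{\phi_\vartheta}\|_2^2\ge c|\theta-\vartheta|^2 .$$

**(a)** Let $F_K$, $F_N$ and $F$ be the distribution functions of the sample, of all release times in $[0,T]$, and of $\phi_\theta$. Maximality of $\hat\theta$ and integration by parts give
$$c|\hat\theta-\theta|^2\le\int\log\frac{\phi_{\hat\theta}}{\phi_\theta}\,d(F_K-F)\le C|\hat\theta-\theta|\,\|F_K-F\|_{L^1}.$$

Outside an event of probability $Ce^{-cn}$ we have $N(T)\ge n\Phi/2$. Then $K\ge ck$ and $\|F_N-F\|_\infty\le C\|U_n\|_\infty/\sqrt n$.

Condition on the path. Hoeffding's inequality for sampling without replacement [10] bounds the probability of $|F_K(t)-F_N(t)|>x$ by $2e^{-2Kx^2}$. Hence $\exp(K(F_K(t)-F_N(t))^2)$ has conditional mean at most $3$. By Jensen's inequality, so does $\exp(KT^{-2}\|F_K-F_N\|_{L^1}^2)$. Markov's inequality and Lemma 1 now prove (a). The term $Ce^{-cn}$ is absorbed because only $x\le\operatorname{diam}\Theta$ matters.

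**(b)** By the above, $\hat\theta-\theta\to0$ and $\|F_K-F\|_{L^1}\to0$ in probability. Taylor expansion of the score equation gives
$$\sqrt K(\hat\theta-\theta)=(I^{-1}+o_P(1))\Big[\sqrt K\int\ell\,d(F_K-F_N)+\sqrt K\int\ell\,dF_N\Big].$$

Note that $K/N(T)\to\rho$. Given the path, the first term in brackets converges to $\mathcal N(0,(1-\rho)I)$. For $\rho=1$ this holds because its variance tends to zero. For $\rho<1$ it is Hájek's theorem [11]: the standardised mean of a simple random sample is asymptotically normal if the values are bounded, the population variance stays bounded away from zero, and the sizes of the sample and its complement tend to infinity.

The second term is a function of the path. Since $\int\ell\phi=0$, it equals
$$\frac{\sqrt{Kn}}{N(T)}\int\ell\,dU_n\Rightarrow\sqrt{\rho/\Phi}\int\ell\,dU=\sqrt{\rho/\Phi}\int\tilde\ell\,d\bar U\sim\mathcal N(0,\rho V).$$
The two limits are independent, because the conditional limit law of the first term is not random. ∎

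## 4. Close pairs: proof of Theorem 2

### 4.1 Identification

**Lemma 3.** The map $\beta\mapsto(\theta,\Gamma_\beta(f_0))$ is injective. For fixed $(r,J)$ its derivative is injective, and $H$ is positive definite. All derivatives of $\log g$ in $(\theta,\xi)$ of orders $1,2,3$ are bounded by $Ce^{-cu}$.

*Proof.* We start with the bounds. For $u\ge1$ we have $g\ge c$. Moreover
$$e^{uQ}-\mathbf 1\pi=e^{u(Q-\mathbf 1\pi)}(\mathrm{Id}-\mathbf 1\pi),$$
and the spectrum of $Q-\mathbf 1\pi$ lies in the open left half-plane. So $g-1$ and its parameter derivatives decay exponentially. For $u\le1$, $m_y(u)$ is $u^r$ times a smooth positive function. Thus $\log g$ is smooth on $[0,1]$ if $J\ge2$, and is $r\log u$ plus a smooth function if $J=1$. The bounds follow.

The element $\Gamma_\beta(f_0)$ is the function $(t,u)\mapsto\int_0^t\int_0^u\phi^2g$. Together with $\theta$, it determines $g$ on $[0,T]\times[0,1]$. It therefore determines $J$, through $g(t,0)=1-1/J$. By analyticity it then determines $m_y(u)$ for all $u\ge0$ and $y\in[z(T),1]$.

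Let $R$ be the matrix whose only nonzero entry is $R_{r0}=\kappa_P$. Then $s-Q_y+R$ is tridiagonal. Its determinant $D_y(s)$ is monic of degree $r+1$. By Cramer's rule,
$$\varphi_y(s):=\kappa_P\big[(s-Q_y+R)^{-1}\big]_{0r}=\frac{y\kappa_1\cdots\kappa_r\kappa_P}{D_y(s)}.$$
The resolvent identity shows that the Laplace transform of $m_y$ satisfies $\hat m_y=\varphi_y+\varphi_y\hat m_y$. So $1+1/\hat m_y$ is a constant multiple of $D_y$. This determines $r$ and $D_y$.

Let $A_i(s)$ be the monic principal minor of $s-Q_y+R$ on the indices $i,\dots,r$, for $1\le i\le r$. Put $A_{r+1}=1$ and $\kappa_{r+1}=\kappa_P$. Then
$$D_y=sA_1+y\kappa_1(A_1-\kappa_{-1}A_2),$$
$$A_i=(s+\kappa_{-i}+\kappa_{i+1})A_{i+1}-\kappa_{i+1}\kappa_{-(i+1)}A_{i+2},$$
where the last term is absent for $i=r$.

Two values of $y$ give $A_1$ and $\kappa_1(A_1-\kappa_{-1}A_2)$. Taking leading coefficients gives $\kappa_1$, then $\kappa_{-1}$ and $A_2$. Inductively, divide $A_i$ by $A_{i+1}$. The quotient gives $\kappa_{i+1}$. If $i<r$, the remainder gives $\kappa_{-(i+1)}$ and $A_{i+2}$. This recovers $\kappa$ and proves injectivity.

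Every step in this recovery is a rational operation on polynomial coefficients, with nonzero denominator. A vector in the kernel of the derivative has zero $\theta$-component, and the derivative of $g$ along it vanishes on $[0,T]\times[0,1]$. Then the derivatives of $m_y$, $\hat m_y$ and $D_y$ vanish too. By the chain rule, so does that of $\kappa$, and the vector is zero. The same argument shows that $H$ is positive definite. ∎

### 4.2 Pair statistics

Use the fast time $u=nt$. In the frozen model, let $\mathbf Q_u$ be the generator of $(X_1,\dots,X_J)$, $\mathbf P(u,u')$ its transition matrix, and $\Pi_u=\pi_{z(u/n)}^{\otimes J}$. Let $\mathbf R$ be the nonnegative matrix of release rates. The entries of $\mathbf P(u,u+1)$ are at least $c$, so Doeblin's argument gives
$$|\Delta\,\mathbf P(u,u+s)|\le Ce^{-cs}|\Delta|\quad\text{for row vectors $\Delta$ with sum zero.}\tag{3}$$
Separating two releases by the same enzyme from releases by different enzymes gives
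$$\Pi_u\mathbf R\,e^{s\mathbf Q_u}\mathbf R\mathbf 1=h(z)m_z(s)+(1-1/J)h(z)^2=h(z)^2g(u/n,s),\qquad z=z(u/n).\tag{4}$$

**Lemma 4.** Let $f$ be deterministic and measurable, with values in a separable Hilbert space, and suppose $\|f(t,u)\|\le Ce^{-cu}$. It may depend on $n$. Then $(\hat\Gamma-\Gamma_\beta)(f)=O_P(\delta)$. If in addition $f$ is real, $\delta\to0$, $k=o(n)$ and $\Gamma_\beta(f^2)\to s_f^2$, then
$$\delta^{-1}(\hat\Gamma-\Gamma_\beta)(f)\Rightarrow\mathcal N(0,s_f^2).$$

*Proof.* Let $t_1<t_2<\cdots$ be all the release times in $[0,T]$. For $a<b$ put $w_{ab}=w_{ba}=f(t_a,n(t_b-t_a))$, and let $\Sigma(f)=\sum_{a<b}w_{ab}$.

*Step 1: all release times.* Let $\mu_0$ be the initial law. Under $\bar{\mathbb P}$, the factorial moment densities of the releases at fast times $u_1<\dots<u_j$ are
$$\nu_j=\mu_0\mathbf P(0,u_1)\mathbf R\,\mathbf P(u_1,u_2)\mathbf R\cdots\mathbf P(u_{j-1},u_j)\mathbf R\mathbf 1\le C^j .$$
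For fixed $j$, let $\sum^*$ run over the $j$-tuples of pairs $(a_i,b_i)$ that form a connected graph. Then
$$\sum\nolimits^*\prod_{i\le j}\|w_{a_ib_i}\|=O_P(n).\tag{5}$$
Indeed, there are finitely many graph types. For each type, bound the expectation by integrating the exponential weights along a spanning tree. The position of the root contributes the factor $nT$.

Since $|\dot\Pi|+|\dot{\mathbf Q}|\le C/n$, (3) and Duhamel's formula give
$$\mu_0\mathbf P(0,u)=\Pi_u+O(e^{-cu}+1/n),\qquad\mathbf P(u,u+s)=e^{s\mathbf Q_u}+O(s^2/n).$$
By (4), $\bar{\mathbb E}\Sigma(f)=n\Phi^2\Gamma_\beta(f)+O(1)$.

The variance of $\Sigma(f)$ is $O(n)$. Pairs sharing a point contribute $O(n)$, by the expectation bound behind (5). For two disjoint pairs, (3) gives $|\nu_4-\nu_2\nu_2|\le Ce^{-cd}$, where $d$ is the distance between the two intervals they span. These terms also contribute $O(n)$. Therefore
$$\Sigma(f)/n=\Phi^2\Gamma_\beta(f)+O_P(n^{-1/2}).\tag{6}$$
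By Lemma 2, (5) and (6) also hold under $\mathbb P$.

*Step 2: sampling.* Condition on the path. We may assume $N(T)\ge n\Phi/2$, so $K\asymp k$ and $p:=K/N(T)\asymp k/n$. Order the releases at random and let the sample be the first $K$.

Let $K'$ be an independent $\mathrm{Bin}(N(T),p)$ variable, and let $\varepsilon_a$ indicate that release $a$ is among the first $K'$. The $\varepsilon_a$ are independent Bernoulli$(p)$ variables. Replacing the sample by the first $K'$ releases changes the sum over pairs by a quantity of conditional mean norm at most
$$\Sigma(\|f\|)\,\frac{\mathbb E|K'(K'-1)-K(K-1)|}{N(T)(N(T)-1)}=O_P(k^{3/2}/n).$$
Next,
$$\sum_{a<b}w_{ab}\varepsilon_a\varepsilon_b=p^2\Sigma(f)+p\sum_a(\varepsilon_a-p)\sum_{b\ne a}w_{ab}+\Xi,\qquad\Xi=\sum_{a<b}w_{ab}(\varepsilon_a-p)(\varepsilon_b-p).$$
By (5), the middle term has conditional variance $O_P(np^3)$. Multiply by $n/K^2$, and use (6) and Lemma 1. This gives
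$$(\hat\Gamma-\Gamma_\beta)(f)=\frac n{K^2}\,\Xi+O_P(k^{-1/2}).$$
The conditional second moment of $\Xi$ is $p^2(1-p)^2\Sigma(\|f\|^2)$. This proves the first claim.

*Step 3: normality.* Under the additional assumptions, $K=k$ with probability tending to one, and $k^{-1/2}=o(\delta)$. So it suffices to treat $\delta\Xi$. Its conditional mean is zero, and by (6) its conditional variance tends to $s_f^2$.

We use the cumulant method of [12]. The variables $(\varepsilon_a-p)(\varepsilon_b-p)$ are bounded by $1$ and have mean absolute value at most $4p^2$. A joint cumulant of $j$ of them is therefore $O(p^2)$, and it vanishes unless the pairs form a connected graph. By (5), the $j$th conditional cumulant of $\delta\Xi$ is $O_P(\delta^jnp^2)=O_P(\delta^{j-2})$. This tends to zero for $j\ge3$. The method of moments, applied along almost surely convergent subsequences, finishes the proof. ∎

### 4.3 Proof of Theorem 2

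**(a)** Compare $\tilde\beta$ with the candidate $(r,J,\hat\theta,\xi)$. Theorem 1(a) and Lemma 4 give
$$\|\Gamma_{\tilde\beta}(f_0)-\Gamma_\beta(f_0)\|\le2\|(\hat\Gamma-\Gamma_\beta)(f_0)\|+C|\hat\theta-\theta|=O_P(\delta).$$
Under the map of Lemma 3, different values of $(r,J)$ have disjoint compact images. Since $\delta\to0$, we get $(\tilde r,\tilde J)=(r,J)$ with probability tending to one. Fact (F) then gives $\tilde\xi-\xi=O_P(\delta)$, and hence $\tilde\kappa-\kappa=O_P(\delta)$.

**(b)** Put $x=(\hat\theta-\theta,\tilde\xi-\xi)=O_P(\delta)$. By Lemma 3,
$$\psi_{\tilde\beta}=\psi_\beta+(\nabla\psi_\beta)x+O(|x|^2e^{-cu}).$$
Applying Lemma 4 to $\nabla\psi_\beta$ and to $e^{-cu}$ gives
$$(\hat\Gamma-\Gamma_\beta)(\psi_{\tilde\beta})=(\hat\Gamma-\Gamma_\beta)(\psi_\beta)+O_P(\delta^2).$$
Since $\phi$ does not depend on $\xi$ and $\nabla_\xi g=g\psi_\beta$, Taylor expansion also gives
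$$(\Gamma_{\tilde\beta}-\Gamma_\beta)(\psi_{\tilde\beta})=H(\tilde\xi-\xi)+O_P(k^{-1/2}+\delta^2).$$
Hence $\hat\xi-\xi=H^{-1}(\hat\Gamma-\Gamma_\beta)(\psi_\beta)+o_P(\delta)$. Lemma 4 and the Cramér–Wold device give the limit $\mathcal N(0,H^{-1})$. ∎

## 5. The information in a thinned record

The lower bounds rest on the following estimate for independent enzymes.

Consider $J$ independent enzymes, initially free, with rates $nq_e^\eta(t)$ that depend on a scalar parameter $\eta$. Write $\partial=\partial/\partial\eta$. Assume that $q\ge c$, and that $q,\ \partial_tq,\ \partial q,\ \partial_t\partial q$ are continuous and bounded by $C$.

Record each release independently with probability $p=p_\eta\in[1/n,1/2]$, where $p_\eta$ is $C^1$ and $|\partial\log p|\le C$. Let $\bar h(t)$ and $g(t,u)$ be defined from the rates at time $t$ in the same way as $h(z(t))$ and $g(t,u)$ above. Let $\mathcal I$ be the Fisher information about $\eta$ in the recorded times in $[0,T]$.

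**Lemma 5.** Uniformly in $\eta$:

(a) $\displaystyle\mathcal I=np\int_0^T\big(\partial\log(p\bar h)\big)^2\,\bar h\,dt+O(np^2)$.

(b) The relative entropy of the record with respect to a Poisson process of intensity $np\bar h$ is $O(np^2)$.

(c) If $p$ and $\bar h$ do not depend on $\eta$, $p\to0$ and $np\to\infty$, then
$$\mathcal I\le np^2\Big(\int_0^T\bar h^2\int_0^\infty\frac{(\partial g)^2}g\,du\,dt+o(1)\Big).$$

*Proof.* Use fast time and the matrices of Section 4.2, built from the present rates. Hold the rates constant after time $T$. Let $u_1<u_2<\cdots$ be the recorded times, and put $u_0=0$.

Let $\mu_u$ be the conditional law of the enzyme states given the record up to $u$. Between recorded times, $\mu_{u'}\propto\mu_u\mathbf A(u,u')$, where $\mathbf A$ is the propagator of $\mathbf Q-p\mathbf R$. At a recorded time, $\mu_u\propto\mu_{u-}\mathbf R$.

The record has intensity $p\lambda_u$, where $\lambda_u=\mu_{u-}\mathbf R\mathbf 1\le C$. Its likelihood is $\prod_ip\lambda_{u_i}\cdot\exp(-\int_0^{nT} p\lambda_u\,du)$. So the score is the integral of $\partial\log(p\lambda)$ against the compensated record, and
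$$\mathcal I=p\,\mathbb E\int_0^{nT}\big(\partial\log(p\lambda_u)\big)^2\lambda_u\,du.\tag{7}$$
The bounds below justify the differentiation and show that the score is square integrable with mean zero.

*Step 1: sensitivity of the filter.* We claim that $|\partial\mathbf A|\le C\mathbf A$ entrywise, both for $\mathbf A=\mathbf R$ and for $\mathbf A=\mathbf A(u,u+s)$ with $s\le1$. This is clear for $\mathbf R$.

For the propagator, add a large constant multiple of the identity to $\mathbf Q-p\mathbf R$. Every entry is then either identically zero or in $[c,C]$. Expand in the time-ordered exponential series, and fix an entry $(x,x')$. Let $d$ be the length of the shortest path from $x$ to $x'$. The terms of order $j<d$ vanish. The term of order $d$ is at least $(cs)^d/d!$. The derivative of the term of order $j$ is at most $j(Cs)^j/j!$ in absolute value. This proves the claim, and shows that the entries of $\mathbf A(u,u+1)$ lie in $[c,1]$.

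Let $\omega_u$ be the oscillation of $\partial\log\mu_u$ on the support of $\mu_u$. This function has $\mu_u$-mean zero, so $|\partial\log\mu_u|\le\omega_u$. Normalising a measure does not change the oscillation, and
$$\partial\log(\mu\mathbf A)(x')=\sum_x\frac{\mu(x)\mathbf A_{xx'}}{(\mu\mathbf A)(x')}\big(\partial\log\mu(x)+\partial\log\mathbf A_{xx'}\big).$$
So each of the above updates increases $\omega$ by at most $C$. For $\mathbf A(u,u+1)$ the weights in this sum are at least $c\mu(x)$, and $\omega$ becomes at most $(1-c)\omega+C$.

Put $\Omega_i=1+\omega_{u_i}$, so that $\Omega_0=1$. For $u_i\le u_i+s<u_{i+1}$ we obtain
$$\omega_{u_i+s}\le C(1+\Omega_ie^{-cs}),\qquad\Omega_{i+1}\le\big(1-c1_{\{u_{i+1}-u_i\ge1\}}\big)\Omega_i+C .$$
Given the past, a gap has length at least $1$ with probability at least $c$. Thus $\|\Omega_{i+1}\|_{L^4}\le(1-c)\|\Omega_i\|_{L^4}+C$, and $\sup_i\mathbb E\Omega_i^4\le C$.

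The number of recorded times up to $nT$ is dominated by a Poisson variable of mean $Cnp$. So the event $u_i\le nT$ has probability at most $C(np/i)^4$. For any events $E_i$ of probability at most $\epsilon\le1$, Cauchy–Schwarz now gives
$$\mathbb E\sum_{i\ge1:\ u_i\le nT}\Omega_i^21_{E_i}\le C\sum_{i\ge1}\min\big(\epsilon^{1/2},(np/i)^2\big)\le Cnp\,\epsilon^{1/4}.\tag{8}$$

*Step 2: relaxation.* Between recorded times,
$$\dot\mu=\mu\mathbf Q+p\big((\mu\mathbf R\mathbf 1)\mu-\mu\mathbf R\big).\tag{9}$$
Put $\Delta=\mu-\Pi$, and let $\zeta$ be the last term of (9) minus $\dot\Pi$. Then
$$\dot\Delta=\Delta\mathbf Q+\zeta,\qquad\partial\dot\Delta=(\partial\Delta)\mathbf Q+\Delta\,\partial\mathbf Q+\partial\zeta .$$
All these vectors have sum zero. Since $1/n\le p$, we have $|\zeta|\le Cp$ and $|\partial\zeta|\le Cp(1+\omega)$. By (3) and variation of constants, at time $u_i+s<u_{i+1}$,
$$|\Delta|\le C(e^{-cs}+p),\qquad|\partial\Delta|\le C(\Omega_ie^{-cs}+p).\tag{10}$$
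For $s\ge1$ we have $\lambda\ge c$. For $0<s\le1$ we have $|\partial\log\lambda|\le\omega+C\le C\Omega_i$. As $\bar h=\Pi\mathbf R\mathbf 1$, it follows that
$$|\lambda-\bar h|\le C(e^{-cs}+p),\qquad|\partial\log\lambda-\partial\log\bar h|\le C(\Omega_ie^{-cs}+p).\tag{11}$$

Replacing $\lambda$ by $\bar h$ in (7) therefore changes the integrand by at most $C(\Omega_i^2e^{-cs}+p)$. By (8) with $\epsilon=1$, this changes (7) by $O(np^2)$, which proves (a).

The relative entropy in (b) is at most $p\,\mathbb E\int_0^{nT}(\lambda-\bar h)^2/\bar h\,du$. By (11) this is $O(np^2)$.

*Step 3: the constant in (c).* Now $\partial p=\partial\bar h=0$, so the integrand in (7) is at most $C(\Omega_i^2e^{-cs}+p^2)$.

Call $i\ge1$ *good* if $u_i-u_{i-1}\ge p^{-1/2}$ and $\Omega_{i-1}\le1/p$. Each $i\geq1$ fails to be good with probability at most $C\sqrt p$. By (8), the intervals $(u_i,u_{i+1})$ with $i=0$ or with $i$ not good contribute $o(np^2)$ to (7). For fixed $\epsilon\in(0,1)$, the times with $s\notin[\epsilon,1/\epsilon]$ contribute at most $Cnp^2(\epsilon+p)$.

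Let $i$ be good. By (10), $\mu_{u_i-}=\Pi+O(p)$, and hence $\mu_{u_i}=\Pi\mathbf R/\bar h+O(p)$. Both relations remain true after applying $\partial$. Apply Grönwall's inequality to (9) and to its derivative, and use (4). Until the next recorded time, and for $s\le1/\epsilon$, this gives
$$\lambda_{u_i+s}=\bar h\,g(u_i/n,s)+O_\epsilon(p),\qquad\partial\lambda_{u_i+s}=\bar h\,\partial g(u_i/n,s)+O_\epsilon(p),$$
where $\bar h=\bar h(u_i/n)$.

On $[\epsilon,1/\epsilon]$ the function $g$ is bounded below. Put $G(t)=\bar h(t)\int_\epsilon^{1/\epsilon}(\partial g)^2/g\,ds$. The remaining contribution to (7) is then at most
$$p\,\mathbb E\sum_{i\ge1:\ u_i\le nT}\big(G(u_i/n)+C_\epsilon p\big)=np^2\int_0^TG\bar h\,dt+O_\epsilon(np^3),$$
by the compensation formula and (11). Letting $p\to0$ and then $\epsilon\to0$ proves (c). ∎

Differentiating the density and applying Cauchy–Schwarz shows that the laws of the record at $\eta_0<\eta_1$ satisfy
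$$2\,d_{TV}\le\int_{\eta_0}^{\eta_1}\sqrt{\mathcal I}\,d\eta.\tag{12}$$

## 6. Proofs of Theorems 3 and 4

### 6.1 Reduction to the frozen model

The likelihood ratio $L_n$ does not tend to one. The next lemma shows that a sparse sample nevertheless cannot distinguish the network from the frozen model.

Suppose $k\to\infty$ and $k=o(n)$. Put
$$k'=k+k^{2/3},\qquad p=k'/(n\Phi).\tag{13}$$
In the frozen model, record each release with probability $p$, and draw $k$ recorded times without replacement. If there are too few, return an arbitrary fixed value. Let $\mathsf D^*_\beta$ be the law of the result. The passage from the record to the sample does not depend on $\beta$.

**Lemma 6.** $\sup_{\beta\in\mathcal B}d_{TV}(\mathsf D_\beta,\mathsf D^*_\beta)\to0$.

*Proof.* By compactness it suffices to take a convergent sequence of parameters.

Apply the same two-stage sampling to the network. Given the path, the number of recorded times is binomial with mean $pN(T)=k'+O_P(k/\sqrt n)=k'+O_P(\sqrt k)$. So it is at least $k$ with probability tending to one. On that event the result is a uniform sample of $k$ release times. It therefore suffices to show that the record $Y$ has asymptotically the same law in both models, that is,
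$$\bar{\mathbb E}\big|\bar{\mathbb E}[L_n\mid Y]-1\big|\to0 .$$

Fix a family $f$ of $C^1$ functions, and consider the rates $q_e(z(t))(1+\eta f_e(t))$ for $0\le\eta\le n^{-1/2}$. Lemma 5(a) gives $\mathcal I\le C_fnp$. By (12),
$$\bar{\mathbb E}\big|\bar{\mathbb E}[\mathcal E_n(f)\mid Y]-1\big|\le C_f\sqrt p\to0.\tag{14}$$

Exponentials of Wiener integrals span a dense subspace of $L^2(\sigma(W))$ [13, Lemma 1.1.2]. By approximation, the $\mathcal E(f)$ with $f\in C^1$ span a dense subspace of $L^1(\sigma(W))$. Given $\epsilon>0$, choose a finite combination with $\mathbb E|L-\sum_ic_i\mathcal E(f^i)|<\epsilon$. Taking means gives $|1-\sum_ic_i|<\epsilon$. By Lemma 2,
$$\limsup_n\bar{\mathbb E}\Big|L_n-\sum_ic_i\mathcal E_n(f^i)\Big|\le\epsilon .$$
Conditioning on $Y$ and using (14) gives $\limsup_n\bar{\mathbb E}|\bar{\mathbb E}[L_n\mid Y]-1|\le2\epsilon$. ∎

With the choice (13) we have $np\bar h=k'\phi$. Consider a segment $(\theta,\xi)+\eta(w_\theta,w_\xi)$ with bounded direction; we may enlarge $\mathcal B$ to contain it. Lemma 5(a) gives
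$$\mathcal I=k'\,w_\theta^\top Iw_\theta+O(k^2/n).\tag{15}$$
If $w_\theta=0$, Lemma 5(c) gives
$$\mathcal I\le(k^2/n)\big(w_\xi^\top Hw_\xi+o(1)\big).\tag{16}$$

A smaller sample is obtained by truncating a larger one. So the total variation distances in Theorems 3(a) and 4 are nondecreasing in $k$.

### 6.2 Proof of Theorem 3

**(a)** If the claim fails, there is a sequence with $n\to\infty$ and $d_{TV}(\mathsf D_\beta,\mathsf D_{\beta'})>\frac12$ along which
$$|\theta-\theta'|=o(k^{-1/2}),\qquad|\xi-\xi'|=o(\min(1,\delta)).$$
Passing to a subsequence, we may assume that either $k\ge cn$ or $k=o(n)$.

If $k\ge cn$, then $|\kappa-\kappa'|=o(n^{-1/2})$. The channel intensities in the two networks are $O(n)$ and have ratios $\kappa_e/\kappa'_e$. So the relative entropy of the complete paths is at most $Cn|\kappa-\kappa'|^2\to0$, a contradiction.

If $k=o(n)$, we may assume $k\to\infty$: along a subsequence with bounded $k$, increase $k$ slowly enough to preserve the displayed conditions. Join the two parameters by a segment with unit direction. Lemma 6, (12) and (15) give
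$$d_{TV}(\mathsf D_\beta,\mathsf D_{\beta'})\le C\big(\sqrt k\,|\theta-\theta'|+\delta^{-1}|\xi-\xi'|\big)+o(1)\to0,$$
again a contradiction.

**(b)** Put $w=\Lambda b/(b^\top\Lambda b)$, so that $b^\top w=1$ and $|w|\ge1$. Restrict to $\chi'=\chi+\eta w$ with $|\eta|\le a:=A\epsilon_n/|w|$. By (15) or (16), uniformly on this interval,
$$\epsilon_n^2\,\mathcal I\le w^\top\Lambda^{-1}w+o(1)=(b^\top\Lambda b)^{-1}+o(1).$$

Let $\hat\eta$ be $b^\top(T_n-\chi)$ clipped to $[-a,a]$. Then $\epsilon_n^{-2}(\hat\eta-\eta)^2$ is at most the loss in the theorem. It is bounded, so by Lemma 6 its expectation changes by $o(1)$ when $\mathsf D$ is replaced by $\mathsf D^*$. Under $\mathsf D^*$, $\hat\eta$ is a randomised estimator based on the frozen record.

The van Trees inequality [14] applies to densities that are absolutely continuous in $\eta$ with centred score, and to a smooth prior vanishing at the endpoints. It states that the Bayes quadratic risk is at least $(\overline{\mathcal I}+\mathcal I_0)^{-1}$. Here $\overline{\mathcal I}$ is the prior mean of $\mathcal I$ and $\mathcal I_0$ is the Fisher information of the prior.

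The prior $a^{-1}\cos^2(\pi\eta/2a)$ has $\mathcal I_0=\pi^2/a^2$. So the lower limit in $n$ is at least
$$\big((b^\top\Lambda b)^{-1}+\pi^2|w|^2/A^2\big)^{-1}.$$
Let $A\to\infty$. ∎

### 6.3 Proof of Theorem 4

Suppose $k=o(\sqrt n)$. By monotonicity we may assume $k\to\infty$. By Lemma 5(b) and Pinsker's inequality, the frozen record is within $O(k/\sqrt n)$ in total variation of a Poisson process of intensity $k'\phi$. That process has at least $k$ points with probability tending to one, and $k$ points drawn from it are then i.i.d. with density $\phi$. Lemma 6 completes this direction.

Conversely, suppose $k\ge a\sqrt n$ along a subsequence, with $a>0$. By monotonicity we may assume $k\sim a\sqrt n$. Let $E$ be the event that two sampled times are within $\epsilon/n$ of each other, and put $x=a^2\epsilon\int\phi^2$.

For the network, the conditional probability of $E$ given the path is at most $(K/N(T))^2\,\Sigma(1_{\{u\le\epsilon\}})$. By (6) and the identity $g(t,0)=1-1/J$,
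$$\limsup_n\mathsf D_\beta(E)\le a^2\,\Gamma_\beta(1_{\{u\le\epsilon\}})=(1-1/J)x+O(\epsilon^2).$$

Under $\phi^{\otimes k}$, the expected number of close pairs tends to $x$. The expected number of ways to choose two distinct close pairs tends to $x^2/2$, since pairs sharing a point contribute $O(k^3/n^2)=o(1)$. Bonferroni's inequality gives
$$\liminf_n\phi^{\otimes k}(E)\ge x-x^2/2 .$$
The difference between the two bounds is $x/J-O(\epsilon^2)$, which is positive for small $\epsilon$. ∎
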